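\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}

\usepackage{amsmath, amssymb}

\newcommand{\tod}{\stackrel{\mathrm{d}}{\to}}
\newcommand{\eqd}{\stackrel{\mathrm{d}}{=}}
\newcommand{\mr}[1]{\mathrm{#1}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\qL}{q_\mathrm{L}}
\newcommand{\qR}{q_\mathrm{R}}
\newcommand{\vL}{v_\mathrm{L}}
\newcommand{\vR}{v_\mathrm{R}}
\renewcommand{\eqref}[1]{Eq.~(\ref{#1})}
\newcommand{\eqsref}[1]{Eqs.~(\ref{#1})}
\newcommand{\pref}[1]{(\ref{#1})}
\newcommand{\secref}[1]{Sec.~\ref{#1}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\ }
\newcommand{\qed}{\hfill$\square$}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Fast and slow interfaces in the Kardar-Parisi-Zhang class:\\
proof of the half-space statistics and scaling limit of the crossover}
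\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the discrete polynuclear growth model with a slow left half and a fast right half. Ito and Takeuchi inferred from simulations that its fluctuations near the boundary are those of the half-space Kardar-Parisi-Zhang problem. We prove this for the droplet, flat, and stationary geometries in a stronger form: throughout the fast half, the interface stays within $O(\log t)$ of the half-space interface driven by the same noise. We also determine the crossover at small speed difference $\Delta v$. Its space-time scaling limit is given by the directed landscape in which paths pay a cost $\delta\propto\Delta v\,t^{2/3}$ per unit time spent in the slow half. The mean rescaled height at the boundary leaves its full-space value with slope exactly $-1/2$ in $\delta$, and approaches its half-space value as $\delta^{-1/2}$. Consequently, the half-space distribution arises if and only if $(\Delta v)^{3/2}t\to\infty$.
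\end{abstract}

\maketitle

\section{Introduction}

A one-dimensional interface in the Kardar-Parisi-Zhang (KPZ) class \cite{KPZ,Corwin} has, at long times, a height of the form
\begin{equation}
 h(x,t)\simeq vt+(\Gamma t)^{1/3}\chi(X),\qquad X=cx/t^{2/3}.
\end{equation}
The coefficients $v,\Gamma,c$ depend on the system, whereas the statistics of $\chi$ depend only on the geometry of the growth. Droplet and flat interfaces show the Tracy-Widom (TW) distributions of the Gaussian unitary and orthogonal ensembles (GUE and GOE), and stationary ones show the Baik-Rains (BR) distribution \cite{Johansson,PS}. The entire space-time limit is now known as well. It is the KPZ fixed point \cite{MQR}, which can be written as an optimal-path problem in a random environment called the directed landscape \cite{DOV,DV}.

A wall changes this classification. At a wall that does not enhance the growth, the droplet height follows the TW distribution of the Gaussian symplectic ensemble (GSE), and the flat and stationary heights follow GUE-TW and GOE-TW, respectively \cite{BRsym,BRalg,SI}. The half-space KPZ fixed point \cite{Zhang} and the half-space directed landscape \cite{DZ} have recently been constructed. All these results start from exactly solvable models.

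Since a wall is hard to control experimentally, Ito and Takeuchi \cite{IT} proposed to replace it by a region of slower growth. Their simulations of this ``biregional'' version of the polynuclear growth (PNG) model indicated half-space statistics at the boundary. For a small speed difference $\Delta v$, they indicated a crossover from full-space statistics governed by $(\Delta v)^{3/2}t$. Both findings were explained heuristically, the form of the crossover was not determined, and a theoretical analysis was posed as an open problem. No exact solution of the model is known. The closest rigorous result that we are aware of gives the macroscopic shape for exponential weights \cite{GKS}, but not the fluctuations.

In this work we prove both findings and sharpen them, in all three geometries. For a fixed speed difference, we show that the biregional and half-space interfaces differ by only $O(\log t)$, far less than their fluctuations (Theorem~\ref{thm:log}). For an arbitrary speed difference, we identify the joint limit at several positions and times, with convergence of all moments (Theorem~\ref{thm:limit}). We then find how the crossover of the mean height begins and ends (Theorem~\ref{thm:mean}). Along the way we confirm a description of the half-space directed landscape anticipated by Dauvergne and Zhang \cite{DZ}.

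\section{Model}

The discrete PNG model starts from $h(x,0)=0$, $x\in\mathbb{Z}$, and evolves by
\begin{equation}
 h(x,t+1)=\max\{h(x-1,t),h(x,t),h(x+1,t)\}+\omega(x,t+1).
\end{equation}
We let nucleation occur at sites with $x+t$ even. The $\omega(x,t)$ at these sites are independent and geometric, $\Prob[\omega=k]=(1-q)q^k$, with $q=\qL$ for $x<0$ and $q=\qR$ for $x\geq0$. We fix $0<\qR<1$ and take $0\le\qL\le\qR$. All parameter values are coupled through $\omega=\lfloor\log U/\log q\rfloor$, with one uniform variable $U$ per site, so that heights increase with $q$.

We only look at sites with $x+t$ even. There the middle term of the maximum is redundant, and $h(x,t)$ is the largest weight of a path ending at $(x,t)$. A path moves by $\pm1$ at each time step, and its weight is the sum of $\omega$ over its sites, the first one excluded.

The scaling coefficients of the homogeneous model are \cite{Johansson,SI}
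\begin{equation}
 v=\frac{\sqrt q}{1-\sqrt q},\qquad
 \Gamma=\frac{\sqrt q(1+\sqrt q)}{2(1-\sqrt q)^3},\qquad
 c=\frac{q^{1/6}}{2^{1/3}(1+\sqrt q)^{2/3}}.
\end{equation}
We write $\vL,\vR$ for the two speeds, put $\Delta v=\vR-\vL$, and evaluate $\Gamma$ and $c$ at $\qR$. Given a large time scale $N$, we define
\begin{equation}
 H_N(X,T):=\frac{h(x,t)-\vR t}{(\Gamma N)^{1/3}},\qquad
 \delta_N:=\frac{\Delta v\,N^{2/3}}{\Gamma^{1/3}},
\end{equation}
where $x$ and $t$ are the even integers nearest to $XN^{2/3}/c$ and $TN$. Below, $\av{\cdot}$ is the expectation, $\|\cdot\|_p$ is the $L^p$ norm, and $b,C$ are positive constants that may change from line to line.

\subsection{Droplet}

Nucleation is restricted to $|x|\le t$. Equivalently, all paths start at the origin. We represent this by the initial profile $f(0)=0$ and $f(Y)=-\infty$ for $Y\neq0$.

\subsection{Flat}

Nucleation occurs for all $x$, and paths start anywhere on the line $t=0$. The initial profile is $f=0$.

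\subsection{Stationary} \label{sec:stat}

We take the droplet and give the sites on the edges $x=t$ and $x=-t$ the parameters $\sqrt{\qR}$ and $\sqrt{\qL}$, respectively. We will use the Burke property \cite{Sepp}. In the homogeneous model with edge parameters $\alpha\sqrt q$ and $\sqrt q/\alpha$, the height increments along a line parallel to either edge are independent and have the law of the weights on that edge. For $\alpha=1$, $h(x,t)$ is therefore the total of two i.i.d.\ sums, containing together $t$ terms of mean $v$.

The increments have the same law as for $\alpha=1$ if nucleation occurs everywhere and $h(\cdot,0)$ is a random walk pinned at the origin, whose steps $h(x+2,0)-h(x,0)$ are differences of two independent geometric variables of parameter $\sqrt q$. The regions $x\geq t$ and $x\le-t$ evolve autonomously. Hence our biregional model has the same law in $|x|\le t$ as the one started from such a walk, with $\qL$ on the left and $\qR$ on the right. We use the edge description to compare different $\qL$, and the random-walk description to take scaling limits. If $\qL\to\qR$, the rescaled walk $f_N$ converges to a two-sided Brownian motion $f$ of variance $2|Y|$. In the other two geometries we set $f_N=f$.

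\subsection{Limiting cases} \label{sec:limit}

Here we collect the known results that we use.

\step{Half space.}
Let $h^+$ and $H_N^+$ be the height and the rescaled height for $\qL=0$. Since weights are nonnegative, $h^+$ is the maximum over paths that stay in $x\geq0$. In the notation of Ref.~\cite{IT},
\begin{equation}
 H^+_N(0,1)\tod
 \begin{cases}
  2^{1/2}\chi_\mr{GSE} & (\text{droplet}),\\
  \chi_\mr{GUE} & (\text{flat}),\\
  \chi_\mr{GOE} & (\text{stationary}).
 \end{cases} \label{eq:half}
\end{equation}
These limits are due to Baik and Rains \cite{BRsym}. The last one is their critical droplet, because the law of the height is symmetric in the parameters of the edge and of the wall \cite{BRalg}.

\step{Full space.}
Give all sites, including those with $t\le0$, the parameter $\qR$. Let $G(x,s;y,t)$ be the largest weight of a path from $(x,s)$ to $(y,t)$, and $G^+$ the same for paths in $x\geq0$. A bar denotes subtraction of $\vR(t-s)$, and a starting point at the origin is omitted. Let $L_N(X,S;Y,T)$ be $\bar G/(\Gamma N)^{1/3}$ in the rescaled coordinates. We call a line $t-x=\mr{const}$ a row. After rescaling, a row becomes a line of constant time as $N\to\infty$.

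\begin{enumerate}
\item[(i)] $L_N$ converges in distribution to the directed landscape $\cL$, uniformly on compact subsets of $\{S<T\}$. The supremum of $|L_N|$ over such a set has an exponential moment that stays bounded as $N\to\infty$. The convergence also holds for exponential weights (Theorem~1.7 of Ref.~\cite{DV}).

\item[(ii)] Let $q$ depend on $N$ and tend to $\qR$, and center by its own speed. Then the rescaled passage values between two rows tending to times $S<T$ converge in distribution, locally uniformly, to the Airy sheet $\cL(\cdot,S;\cdot,T)$. This combines the convergence to the Airy line ensemble for varying parameters \cite{DNV} with the theorem of Ref.~\cite{DV} that such convergence implies convergence to the Airy sheet.

\item[(iii)] $\cL$ is continuous, is independent on non-overlapping time intervals, and obeys the composition law $\cL(X,S;Y,T)=\max_Z[\cL(X,S;Z,S')+\cL(Z,S';Y,T)]$ for $S<S'<T$. Its law is invariant under translations, reflections of space and of time, and $1{:}2{:}3$ scaling of height, space, and time. It is also invariant under the shear
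\begin{equation}
 \cL\mapsto\cL(X-uS,S;Y-uT,T)-2u(Y-X)+u^2(T-S). \label{eq:shear}
\end{equation}
The weight of a continuous path $\gamma$ is $W(\gamma):=\inf\sum_k\cL(\gamma(T_{k-1}),T_{k-1};\gamma(T_k),T_k)$, with the infimum over partitions of its time interval. It is additive under concatenation. Any two points with $S<T$ are joined by a geodesic, i.e., a path with $W=\cL$, which is almost surely unique for fixed endpoints \cite{DOV}.

\item[(iv)] There is a random $K\geq1$ with all moments finite such that
\begin{equation}
 \Big|\cL(X,S;Y,T)+\frac{(Y-X)^2}{T-S}\Big|\le K(T-S)^{3/10}R^{1/20} \label{eq:mod}
\end{equation}
whenever $R\geq\max\{1,|X|,|Y|,|S|,|T|\}$. This is a weakened form of Corollary~10.7 of Ref.~\cite{DOV}.

\item[(v)] For each of our profiles $f$ and each $T>0$, the increments of $X\mapsto\sup_Y[f(Y)+\cL(Y,0;X,T)]$ on a bounded interval are absolutely continuous with respect to Brownian motion \cite{CH,SV}.
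\end{enumerate}

If a geodesic of duration $\ell$ deviates by $d$ from the straight line between its ends, \eqref{eq:mod} gives $4d^2/\ell\le3K\ell^{3/10}(R+d)^{1/20}$. After enlarging $K$ we may therefore assume that
\begin{equation}
 d\le K\ell^{13/20}R^{1/20}. \label{eq:dev}
\end{equation}
We may also assume that $|f(Y)|\le K(1+|Y|)^{3/5}$ wherever $f$ is finite.

\section{Results}

All statements in this section hold in each of the three geometries.

\subsection{Height Profile}

First we keep both speeds fixed, and compare the biregional and half-space interfaces in the same realization of the noise.

\begin{theorem}\label{thm:log}
Let $\qL<\qR$. There is $C=C(\qL,\qR)$ such that, for all even $t\geq2$,
\begin{equation}
 \Big\langle\sup_{x\geq0}|h(x,t)-h^+(x,t)|\Big\rangle\le C\log t .
\end{equation}
In particular, $H_N(0,1)$ has the half-space limit \pref{eq:half}.
\end{theorem}

The proof makes quantitative the picture of Ref.~\cite{IT} that the optimal path avoids the slow half.

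\step{Reduction to the boundary.}
For any $\qL\le\qR$ and $x\geq0$, the standard path-crossing argument gives
\begin{equation}
 0\le h(x,t)-h^+(x,t)\le h(0,t)-h^+(0,t). \label{eq:cross}
\end{equation}
Indeed, let $\gamma$ be optimal for $h(x,t)$ and $\pi$ for $h^+(0,t)$. If $\gamma$ never enters $x<0$, the middle expression vanishes. Otherwise the two paths meet, and $\gamma\geq\pi\geq0$ after their last meeting. Exchanging their final portions there gives a half-space path to $(x,t)$ and a path to $(0,t)$ with the same total weight. This proves \eqref{eq:cross}.

\step{Excursions are short.}
Consider an excursion into $x<0$ that lasts $m$ steps and ends at $(0,s)$. It starts at $(0,s-m)$ or, in the flat case, possibly at one of at most $m$ sites of the initial line. For each starting point, its weight without the last site is stochastically dominated by a stationary height at time $m-1$ with parameter $\qL$. Put $\bar v=(\vL+\vR)/2$. By the Burke property and Cram\'er's bound, the probability that some such excursion has weight above $\bar vm$ is at most $Ce^{-bm}$.

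By \eqref{eq:half} and positivity, $\av{G^+(0,m_0)}>\bar vm_0$ for some even $m_0$. Now $G^+(0,s-m;0,s)$ dominates a sum of $\lfloor m/m_0\rfloor$ independent copies of $G^+(0,m_0)$. It thus exceeds $\bar vm$ except with probability $Ce^{-bm}$. Outside these two exceptional events, the excursion cannot belong to an optimal path.

We sum over $s\le t$ and $m\geq w:=\lceil C\log t\rceil$. With probability at least $1-t^{-4}$, an optimal path to $(0,t)$ stays in $x\geq-w$. The complementary event contributes $O(1)$ to $\av{h(0,t)}$, because $\|h(0,t)\|_2\le Ct^2$.

\step{Moving the wall.}
Put $A(t)=\av{h^+(0,t)}$, and consider the maximum over paths in $x\geq-w$. In the stationary case, discard the $w$ accessible weights on the left edge, at a mean cost of at most $Cw$. Then raise $\qL$ to $\qR$ in the bulk and translate by $(w,w)$. The translation preserves the right edge and maps the paths into $x\geq0$. There they can be extended to admissible paths from time $0$ to $(0,t+2w)$. Hence
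\begin{equation}
 \av{h(0,t)}\le A(t+2w)+Cw .
\end{equation}

It remains to show that $A(t+2w)-A(t)\le C\log t$. In the flat case, the difference is at most the mean of the largest weight that can be collected in the first $2w$ steps. This is a maximum of at most $Ct4^w$ sums of $2w$ independent geometric variables, so its mean is at most $C(w+\log t)$.

In the other two cases, use the coordinates $i=(t+x)/2$ and $j=(t-x)/2$. Then $h^+(0,2n)$ is the largest weight of a chain, for the coordinatewise order, in the array $0\le j\le i\le n$. Delete all sites with $i=k$ or $j=k$, where $1\le k\le n$. The remaining array has the law of the array of size $n-1$, and what remains of a chain is a chain. Each site is deleted for at most two values of $k$. Summing over $k$ gives $nA(2n-2)\geq(n-2)A(2n)$. Since $A(2n)\le2n\vR$ by the Burke property, we obtain $A(2n)-A(2n-2)\le4\vR$. \qed

\subsection{Distribution at and near the Boundary} \label{sec:dist}

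Now we let the speed difference depend on $N$. Denote by $\theta(\gamma)$ the total time that a path $\gamma:[0,T]\to\mathbb{R}$ spends in $X<0$. With $f$ independent of $\cL$, we define
\begin{equation}
 \cH_\delta(X,T):=\sup_{\gamma(T)=X}\big[f(\gamma(0))+W(\gamma)-\delta\,\theta(\gamma)\big]. \label{eq:H}
\end{equation}
For $\delta=0$ this is the KPZ fixed point. For $\delta=\infty$ it means the supremum of $f+W$ over paths in $X\geq0$. Scale invariance gives
\begin{equation}
 \cH_\delta(0,T)\eqd T^{1/3}\cH_{\delta T^{2/3}}(0,1). \label{eq:scale}
\end{equation}

\begin{theorem}\label{thm:limit}
Suppose that $\delta_N\to\delta\in[0,\infty]$. Then
\begin{equation}
 H_N(X,T)\tod\cH_\delta(X,T)
\end{equation}
jointly at any finite set of points with $X\geq0$ and $T>0$, and all joint moments converge. For $\delta<\infty$, the convergence in distribution extends to $X<0$.
\end{theorem}

The proof has five steps. The first two adapt standard methods, in particular the path constructions of Ref.~\cite{BSS} and the maximal inequalities and compactness arguments of Ref.~\cite{DV}. The third is the main point.

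\step{Step 1: tails.}
Put $z=\sqrt{\qR}$. In the homogeneous model with parameters $z\alpha$ and $z\beta$ on the right and left edges, Rains' identity \cite{Rains} reads
\begin{equation}
 \av{(\alpha\beta)^{-h(x,t)}}=\Big(\frac{1-z\alpha}{1-z/\beta}\Big)^{(t+x)/2}\Big(\frac{1-z\beta}{1-z/\alpha}\Big)^{(t-x)/2}.
\end{equation}
It follows from the Burke property by a change of measure on the right edge, from $z/\beta$ to $z\alpha$. We use it as in Ref.~\cite{EJS}. For $\alpha=e^{-u-\lambda/2}$ and $\beta=e^{u-\lambda/2}$ close to $1$, this $h$ dominates $G$, and
\[
 \log\av{e^{\lambda h}}=\lambda\Big[\vR t-\frac{zux}{(1-z)^2}+O\big((u^2+\lambda^2)t\big)\Big].
\]
Taking $u$ and $\lambda$ to be small multiples of $x/t$ and $t^{-1/3}$, we get
\begin{equation}
 \Prob[\bar G(x,t)>-b_0x^2/t+rt^{1/3}]\le Ce^{-br} \label{eq:up}
\end{equation}
for some $b_0>0$ and all $|x|\le t$. In the other direction, for $\rho\geq1$ and $|x|\le\min\{t,\rho t^{2/3}\}$,
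\begin{equation}
 \Prob[\bar G(x,t)<-C_0\rho^2t^{1/3}]\le Ce^{-b\rho^3}. \label{eq:low}
\end{equation}
This is trivial if $\rho^3>t$. Otherwise, cut the straight line into $\lfloor\rho^3\rfloor$ nearly equal pieces. By (i), their passage values are independent with exponential tails on the scale $t^{1/3}/\rho$, and Cram\'er's bound applies.

Next we show that, for even $t$ and large $\rho$,
\begin{equation}
 \Prob[\bar G^+(0,t)<-C\rho^3t^{1/3}]\le Ce^{-b\rho^2}. \label{eq:lowhalf}
\end{equation}
We may assume $\rho^3t^{1/3}\le t/2$. Fix a small $\epsilon$ with $2C_0\epsilon<b_0$, and set
\[
 t_k=\lfloor(1-\epsilon)^kt/2\rfloor,\qquad \rho_k=(1-\epsilon)^{-k/12}\rho,\qquad E_k=\rho_k^2t_k^{1/3}.
\]
Let $P_k$ be the site at time $t_k$ nearest to $x=\rho_kt_k^{2/3}$, and let $n$ be the last index with $t_n\geq\rho^3t^{1/3}$. The origin can be joined to $P_n$ in $x\geq0$, with centered weight at least $-\vR t_n$. By \eqref{eq:low} with $\epsilon^{1/3}\rho_k$ in place of $\rho$, we have $\bar G(P_{k+1};P_k)\geq-2C_0\epsilon E_k$ except with probability $Ce^{-b\rho_k^2}$.

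To see that the corresponding optimal path avoids the wall, stop at the first $s\le t_k$ with $\bar G(P_{k+1};0,s)>-b_0E_k/2$. The later weights are independent of the past, and $\bar G(0,s;0,2t_k)\geq-Ct_k^{1/3}$ with probability at least $1/2$. So the probability that such an $s$ exists is at most
\[
 2\,\Prob[\bar G(P_{k+1};0,2t_k)>-b_0E_k/2-Ct_k^{1/3}]\le Ce^{-b\rho_k^2},
\]
by \eqref{eq:up}. The same holds, in reversed time, from the wall to $P_k$. Outside these events, a path from $P_{k+1}$ to $P_k$ that touches the wall has centered weight at most $-b_0E_k$, and is not optimal. We concatenate the optimal paths and treat the times after $t/2$ symmetrically. Since $\sum_kE_k\le C\rho^2t^{1/3}$, \eqref{eq:lowhalf} follows.

Combining \eqref{eq:lowhalf}, (i), and \eqref{eq:cross} with $\qL=\qR$, we obtain
\begin{equation}
 \|\bar G^+(x,t)\|_p\le C_{p,B}\,t^{1/3}\qquad(0\le x\le\min\{t,Bt^{2/3}\}) \label{eq:mom}
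\end{equation}
for even $t$ and all $p$ and $B$.

We also need to confine the starting point. For fixed $(X,T)$ and $r,R\geq0$,
\begin{equation}
 \Prob\Big[\sup_{|Y|\geq R}\{f_N(Y)+L_N(Y,0;X,T)\}>r-bR^2\Big]\le Ce^{-b\sqrt{r+R}}. \label{eq:loc}
\end{equation}
To prove it, let $Y_j$ maximize $L_N(Y,0;X,T)$ over $[j,j+1]$. This point is independent of the weights up to time $0$, so $L_N(j,-1;Y_j,0)\geq-C$ with conditional probability at least $1/2$. Applying \eqref{eq:up} to $L_N(j,-1;X,T)$, we find that $L_N(Y_j,0;X,T)>r-bj^2$ has probability at most $Ce^{-br}$. The maximum of $f_N$ on $[j,j+1]$ exceeds $r$ with probability at most $C\exp(-br/\sqrt{1+|j|})$. Use both bounds with $r/2$ plus a small multiple of $j^2$ in place of $r$, and sum over $j$. This gives \eqref{eq:loc}.

For $x\geq0$, the height lies between $G^+$ and the homogeneous height. By \eqsref{eq:mom} and \pref{eq:loc}, all moments of $H_N(X,T)$ are then bounded uniformly in $\qL$ and in large $N$. It thus suffices to prove convergence in distribution.

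\step{Step 2: compactness.}
By Skorokhod's representation, assume that $(f_N,L_N)\to(f,\cL)$ almost surely. Take rescaled lattice paths with converging endpoints, whose rescaled weights in the homogeneous $\qR$ environment are bounded below. We claim that a subsequence converges uniformly to a continuous $\gamma$, and that the upper limit of the weights along it is at most $W(\gamma)$.

Suppose that the two arguments of $L_N$ tend to points $(X,S)$ and $(Y,S)$ at equal times. By superadditivity, the upper limit of $L_N$ is at most
\[
 \cL(X,S-\epsilon;Y,S+\epsilon)-\cL(X,S-\epsilon;X,S)-\cL(Y,S;Y,S+\epsilon).
\]
As $\epsilon\to0$, this tends to $0$ if $X=Y$ and to $-\infty$ otherwise. If the paths reached $|X|=R$, cutting them at their first visit and using \eqref{eq:mod} would bound their weights asymptotically by $-bR^2+CKR^{1/20}$. So they are bounded. If they were not equicontinuous, we could cut out a piece whose weight tends to $-\infty$, while the other two pieces have weights bounded above. So a subsequence converges. Cutting along an arbitrary partition gives the bound by $W(\gamma)$.

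The same argument applies to continuous paths with $W$ bounded below. Since $\theta$ is lower semicontinuous, and \eqref{eq:mod} confines the starting point, the supremum in \eqref{eq:H} is attained whenever it is finite. Moreover,
\begin{equation}
 \cH_\delta\downarrow\cH_\infty\qquad(\delta\to\infty). \label{eq:down}
\end{equation}
Indeed, if the decreasing limit is finite, a limit point of the maximizers has $\theta=0$ and at least the limiting value.

\step{Step 3: a small change of $q$ acts as a pure drift.}
Let $\delta<\infty$. Define $L_N'$ like $L_N$, with the same $\vR,\Gamma,c$, but with parameter $\qL$ at all sites. Thus $L'_N\le L_N$. We claim that, between two rows tending to times $S<T$,
\begin{equation}
 L_N-L_N'\to\delta\,(T-S) \label{eq:drift}
\end{equation}
in probability, locally uniformly in the endpoints. This is not a law of large numbers along a fixed path. Lowering $q$ changes a sparse set of weights by amounts of order one, and the optimal path may avoid them.

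To simplify the notation, take $S=0$ and $T=1$. Divide the rows into disjoint strips at the dyadic times. By (ii), the values of $L_N$ and of $L_N'+\delta_N\times(\text{duration})$ across the strips converge jointly along a subsequence to two families $\cL,\cL'$ of Airy sheets. The pair is independent on non-overlapping intervals. Superadditivity gives one inequality in the composition law. Both sides of that law have the same distribution, so equality holds. Thus $\cL$ and $\cL'$ are directed landscapes observed at dyadic times, and
\begin{equation}
 \cL'\le\cL+\delta\times(\text{duration}). \label{eq:order}
\end{equation}

We show that this forces $\cL=\cL'$. We exchange one strip at a time in Lindeberg's manner, an approach applied to the directed landscape in Ref.~\cite{DZchar}; see also Ref.~\cite{HP} for the effect of resampling a thin strip. Fix the endpoints and take $n$ strips of equal duration, with $n$ a power of $2$. Let $Z_k$ be the passage value composed from $\cL$ on the first $k$ strips and $\cL'$ on the others. Put $d_k=Z_k-Z_{k-1}$ and $Z=Z_n-Z_0$. Let $\mathcal F_k$ be generated by both landscapes on all strips but the $k$th.

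On that strip, $\cL$ and $\cL'$ have the same law and are independent of $\mathcal F_k$. Hence $\av{d_k|\mathcal F_k}=0$. Also $d_k\geq-\delta/n$ by \eqref{eq:order}, and therefore $\|d_k\|_1\le2\delta/n$. All $Z_k$ have the same law, so $\|d_k\|_2\le C$. Interpolation gives
\[
 \|d_k\|_{10/9}\le\|d_k\|_1^{4/5}\|d_k\|_2^{1/5}\le Cn^{-4/5}.
\]

Now resample the $k$th strip. The geodesic for $Z_n$ enters and leaves it at positions bounded by $CK$. Keeping these positions and using \eqref{eq:mod}, we see that $Z_n$ decreases by at most $(K+\hat K)(CK)^{1/20}n^{-3/10}$, where $\hat K$ belongs to the new sample. The change has a symmetric law, and the same applies to $Z_0$. Hence $\|Z-\av{Z|\mathcal F_k}\|_{10}\le Cn^{-3/10}$. By H\"older's inequality,
\begin{equation}
 \av{Z^2}=\sum_{k=1}^n\big\langle d_k\,(Z-\av{Z|\mathcal F_k})\big\rangle\le Cn^{1-4/5-3/10}=Cn^{-1/10}.
\end{equation}
As $Z$ does not depend on $n$, it vanishes. By continuity the two sheets coincide, which proves \eqref{eq:drift}.

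\step{Step 4: finite $\delta$.}
We work in the coupling of Step~2. Passing to a subsequence, we may assume that \eqref{eq:drift} holds almost surely for countably many prescribed sequences of pairs of rows. We include rows for all rational times, and the rows through lattice approximations of all rational points and of the observation points.

For the upper bound, first restrict the starting point to $|Y|\le R$. Biregional weights do not exceed the $\qR$ weights. So, by Step~2, along any subsequence on which the optimal values are bounded below, the optimal paths have a limit point $\gamma$. Cut them at the rows of a rational partition. On an interior interval where $\gamma<0$ throughout, the lattice paths eventually lie in the slow half. Their weight there is at most $L_N'$, which tends to $\cL-\delta\times(\text{duration})$. On the other intervals it is at most $L_N$. Refining the partition, we bound the limiting value by $f(\gamma(0))+W(\gamma)-\delta\theta(\gamma)\le\cH_\delta$. The restriction on $Y$ is removed, in probability, by \eqref{eq:loc}.

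For the lower bound, let $\cH^a_\delta$ be \eqref{eq:H} with the cost charged in $X<a$. Take $a>0$, a path $\gamma$, and a fine partition, and approximate the partition points of $\gamma$ by rational points. On an interval where $\gamma\geq a$, join these points by a $\qR$-optimal lattice path. By Step~2 and \eqref{eq:dev}, this path eventually lies in the fast half, so its biregional weight tends to $\cL$. On the other intervals use a $\qL$-optimal path, whose biregional weight is at least $L_N'$. For a fine partition, these other intervals lie in $\{\gamma<2a\}$. Hence $\liminf H_N\geq\cH_\delta^{2a}$.

It remains to show that $\cH_\delta^a\uparrow\cH_\delta$ as $a\downarrow0$. By translation invariance, $\cH^a_\delta(X,T)$ has the law of $\cH_\delta(X-a,T)$ computed with the profile $f(\cdot+a)$. The latter is continuous in $a$. To see this, drop the cost during the first and last $\epsilon$ units of time. This changes the value by at most $2\delta\epsilon$. The dependence on $a$ then enters only through the continuous function $\cL$ on those two intervals, with positions confined by \eqref{eq:mod}. Thus $\lim_{a\downarrow0}\cH^a_\delta$ is at most $\cH_\delta$ and has the same law, so the two are equal. We conclude that $H_N\to\cH_\delta$ in probability at each point, which gives the joint convergence.

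\step{Step 5: infinite $\delta$.}
Define
\begin{equation}
 M(\delta):=\av{\cH_\delta(0,1)},
\end{equation}
and let $M^+=\lim\av{H_N^+(0,1)}$ be the mean of the distribution \pref{eq:half}. Step~4 gives $M^+\le M(\delta)$ for finite $\delta$. By \eqref{eq:down}, $M(\delta)\downarrow M(\infty)\geq M^+$.

For the reverse inequality, take the homogeneous $\qR$ model with paths restricted to $X\geq-a$. The concatenation in Step~4 shows that its rescaled height at $(0,1)$ has lower limit at least $\cH_\infty(0,1)$. Extend the paths within $X\geq-a$ to the point $(-a,1+a^{3/2})$. In the droplet case, also extend them backward to $(-a,-a^{3/2})$. By \eqref{eq:mom}, the extensions cost at most $Ca^{1/2}$ on average. The extended paths are admissible for a translate of the half-space problem, of duration $1+O(a^{3/2})$. In the stationary case, the translate is shifted in height by $f_N(-a)$, which has mean zero. Fatou's lemma, justified by \eqref{eq:mom}, yields
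\[
 M(\infty)-Ca^{1/2}\le[1+O(a^{3/2})]^{1/3}M^+ .
\]
Letting $a\to0$ gives $M(\infty)=M^+$.

Now let $\delta_N\to\infty$, and let $H_N'$ be the rescaled height for the larger $\qL$ that corresponds to a fixed finite $\delta$. For $X\geq0$, monotonicity and \eqref{eq:cross} give
\[
 0\le H_N'(X,T)-H_N(X,T)\le H_N'(0,T)-H_N^+(0,T).
\]
The mean of the right side tends to $T^{1/3}[M(\delta T^{2/3})-M^+]$, which vanishes as $\delta\to\infty$. Step~4 and \eqref{eq:down} complete the proof. \qed

\subsection{Spatial Correlation}

Since moments converge, Theorem~\ref{thm:limit} also determines the correlation function measured in Ref.~\cite{IT}. With $t=N$ and $x\simeq Xt^{2/3}/c\geq0$,
\begin{equation}
 \frac{\av{h(x,t)h(0,t)}-\av{h(x,t)}\av{h(0,t)}}{(\Gamma t)^{2/3}}\to\mr{Cov}[\cH_\delta(X,1),\cH_\delta(0,1)].
\end{equation}
The limit depends on the speed difference and on time only through $\delta$. This accounts for the data collapse reported there.

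For $\delta=\infty$ we can identify the limit with a known process. Let $\cL^+(X,S;Y,T)$ be the supremum of $W$ over paths in $X\geq0$ with the given ends. Dauvergne and Zhang \cite{DZ} proved that exponential last passage percolation restricted to a half space converges locally uniformly to a continuous limit $\cL^{-\infty}$, which obeys a bound of the form \pref{eq:mod} on bounded sets. They anticipated that it can be described by restricting paths in $\cL$, that is,
\begin{equation}
 \cL^{-\infty}\eqd\cL^+ . \label{eq:DZ}
\end{equation}

To prove \eqref{eq:DZ}, take a joint subsequential limit $(\cL,\cL^{-\infty})$ of the unrestricted and restricted exponential models. Step~2 gives $\cL^{-\infty}\le\cL^+$. The concatenation in Step~4 gives $\cL^{-\infty}\geq W(\gamma)$ for every path in $X>0$ with the same ends. By translation invariance of $\cL$, the variable $\cL^+(X,S;Y,T)$ is therefore stochastically dominated by $\cL^{-\infty}(X+a,S;Y+a,T)$ for each $a>0$. Letting $a\to0$ shows that $\cL^+=\cL^{-\infty}$ almost surely at all rational endpoints. For arbitrary endpoints $P,Q$, choose rational $P'$ just before $P$ and $Q'$ just after $Q$. Superadditivity gives
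\[
 \cL^+(P;Q)\le\cL^{-\infty}(P';Q')-\cL^{-\infty}(P';P)-\cL^{-\infty}(Q;Q').
\]
The right side tends to $\cL^{-\infty}(P;Q)$ when $P'\to P$ and $Q'\to Q$ with bounded slopes. This proves \eqref{eq:DZ}.

Hence, whenever $\delta_N\to\infty$, all space-time correlations in the fast half are those generated by the half-space directed landscape.

\subsection{Crossover of the Mean}

Finally we study the function $M(\delta)$. It runs from the full-space mean $M(0)$ to the mean $M(\infty)$ of \eqref{eq:half}.

\begin{theorem}\label{thm:mean}
The function $M$ is convex and strictly decreasing. As $\delta\to0$,
\begin{equation}
 M(\delta)=M(0)-\delta/2+o(\delta). \label{eq:small}
\end{equation}
There are constants $b,C>0$ such that, for all $\delta\geq0$,
\begin{equation}
 \frac{b}{\sqrt{1+\delta}}\le M(\delta)-M(\infty)\le\frac{C}{\sqrt{1+\delta}}. \label{eq:large}
\end{equation}
Consequently, $H_N(0,1)$ has the full-space limit if and only if $\delta_N\to0$, and the half-space limit if and only if $\delta_N\to\infty$.
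\end{theorem}

By \eqref{eq:H}, $M$ is convex and nonincreasing. The lower bound in \eqref{eq:large} says that it never reaches its limit, so it decreases strictly. Different $\delta$ then give different laws, and the last assertion follows from Theorem~\ref{thm:limit} along subsequences. We now prove \eqsref{eq:small} and \pref{eq:large}.

\step{Initial slope.}
Let $\gamma_\delta$ be a maximizer for $\cH_\delta(0,1)$. For $0<S<1$, the point $\gamma_0(S)$ maximizes a sum of two independent functions, each locally Brownian by (v). It is thus almost surely unique and nonzero. So $\gamma_0$ is unique, and reflection symmetry gives $\av{\theta(\gamma_0)}=1/2$. By optimality,
\[
 \theta(\gamma_\delta)\le(\cH_0-\cH_\delta)/\delta\le\theta(\gamma_0).
\]
Compactness and uniqueness give $\gamma_\delta\to\gamma_0$ as $\delta\to0$, and hence $\liminf\theta(\gamma_\delta)\geq\theta(\gamma_0)$. Bounded convergence proves \eqref{eq:small}.

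\step{Distance from the wall.}
By \eqref{eq:scale}, large $\delta$ amounts to a fixed cost and a long duration $\tau\geq1$. We reverse time, so that paths start from $X=0$ at $s=0$ and collect $f$ at $s=\tau$. We may enlarge $K$ so that, for $0\le s_1<s_2$,
\begin{equation}
 \cL^+(0,s_1;0,s_2)\geq-K(s_2-s_1)^{3/10}(1+s_2)^{1/20}. \label{eq:wall}
\end{equation}
Indeed, by Theorem~\ref{thm:limit} the left side is $(s_2-s_1)^{1/3}$ times a variable with a fixed law and finite moments. The sum of $(s_2-s_1)^{p/30}(1+s_2)^{-p/20}$ over dyadic intervals converges for $p>30$, which proves the bound for those intervals. Any other interval is a union of dyadic ones, at most two of each length, and we concatenate using Step~2.

Let $r(s)=s$ in the flat and stationary cases. In the droplet case, let $r(s)=\min\{s,\tau-s\}$, and enlarge $K$ so that our bounds also hold with time measured from $\tau$. The moments of $K$ are bounded uniformly in $\tau$.

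Let $\pi$ maximize $W+f$, with no cost, under a constraint $\pi\geq-\phi$, where $\phi\geq0$ is continuous. We claim that
\begin{equation}
 \pi(s)\le CK^2[1+r(s)]^{3/4}. \label{eq:right}
\end{equation}
Comparing with \eqref{eq:wall}, we see that the endpoint $y=\pi(\tau)$ satisfies
\[
 y^2/\tau\le K(1+|y|)^{3/5}+CK\tau^{3/10}(\tau+|y|)^{1/20},
\]
so $|y|\le CK\tau^{3/4}$.

Now let the maximum $\rho$ of $\pi(s)/(1+s)^{3/4}$ be attained at $1+s=R$, and suppose that $\rho/K^2$ exceeds a large constant. Draw the chord of $\rho(1+s)^{3/4}$ over $R/2\le1+s\le2R$. The chord lies above $\rho R^{3/4}/2$, and $\pi$ exceeds it by at least $\rho R^{3/4}/25$ at $1+s=R$. At both ends of this range, truncated to $[0,\tau]$, $\pi$ does not exceed the chord. So $\pi$ meets the chord before and after $s=R-1$. By \eqref{eq:dev}, every geodesic between these meeting points stays within $2K\rho^{1/20}R^{7/10}<\rho R^{3/4}/25$ of the chord. Such a geodesic is positive, hence admissible. The corresponding piece of $\pi$ must then be a geodesic too, which contradicts its distance from the chord. Applying this from both ends in the droplet case, we obtain \eqref{eq:right}.

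\step{Upper bound.}
We must show that $\av{\cH_1(0,\tau)-\cH_\infty(0,\tau)}\le C$. The idea is to replace the cost by a curved wall, and then to straighten that wall.

Consider an excursion $(s_1,s_2)$ into $X<0$ of a maximizer for $\delta=1$. Let $\ell$ be its duration and $d$ its depth. Put $R=1+s_2$, or $R=1+\min\{s_2,\tau-s_1\}$ in the droplet case. Replacing the excursion by a half-space path to $(0,s_2)$ cannot be profitable. So \eqsref{eq:mod} and \pref{eq:wall} give
\[
 d^2/\ell+\ell\le K(1+d)^{3/5}+3K\ell^{3/10}(R+d)^{1/20}.
\]
The first term on the right allows for an excursion that ends on the initial line. The left side is at least $\max\{d,\ell\}$, and it follows that
\begin{equation}
 \max\{d,\ell\}\le CK^3R^{1/8}. \label{eq:depth}
\end{equation}

Let $\psi$ interpolate $s^{1/5}$ linearly between $s=0,1,2,4,\dots$, and put $\phi(s)=\psi(r(s))$. Let $V$ be the maximum of $W+f$ over paths with $\pi\geq-\phi$. By \eqref{eq:depth}, an excursion can cross $-\phi$ only if $R\le S_0:=CK^{40}$.

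If $\tau>2S_0$, replace the maximizer up to its last zero in $[0,S_0]$ by an optimal half-space path. In the droplet case, do the same at the other end. This loses at most $CKS_0$ and gives a path admissible for $V$. If $\tau\le2S_0$, then \eqsref{eq:mod} and \pref{eq:wall} bound $\cH_1-V\le\cH_0-\cH_\infty$ by a polynomial in $K$. Altogether,
\begin{equation}
 \av{\cH_1(0,\tau)}\le\av V+C. \label{eq:V}
\end{equation}

Let $0=u_0<\dots<u_n=\tau$ be the breakpoints of $\phi$. Let $\phi_k$ be its slope on $[u_{k-1},u_k]$, and set $\phi_{n+1}=0$. Apply a translation and the shear \pref{eq:shear} on each of these independent strips. This gives a weight functional $\tilde W$, with the same law as $W$, such that
\begin{equation}
 W(\pi)=\tilde W(\pi+\phi)+2\sum_{k=1}^n(\phi_k-\phi_{k+1})\pi(u_k)+\int_0^\tau\phi'(s)^2\,ds
\end{equation}
for every path with $\pi(0)=0$. The integral is bounded uniformly in $\tau$. Since $\phi$ is concave,
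\[
 0\le\phi_k-\phi_{k+1}\le C[1+r(u_k)]^{-4/5},
\]
except for $k=n$ in the droplet case, where $\pi(u_n)=0$. For the maximizer of $V$, \eqref{eq:right} therefore bounds the sum by $CK^2\sum_{j\geq0}2^{-j/20}$.

The path $\pi+\phi$ lies in $X\geq0$. Its endpoint sees the profile $f(\cdot-\phi(\tau))$, which is a copy of $f$ plus the constant $f(-\phi(\tau))$ of mean zero. Hence $\av V\le\av{\cH_\infty(0,\tau)}+C$. Together with \eqsref{eq:V} and \pref{eq:scale}, this proves the upper bound in \eqref{eq:large}.

\step{Lower bound.}
Let $\pi$ be a maximizer for $\cH_\infty(0,\tau)$. By \eqref{eq:right} with $\phi=0$, there is $y_0$, independent of $\tau$, such that $\Prob[\pi(1)\le y_0]\geq3/4$. Put
\[
 D(y)=\cL(0,0;y,1)-\cL^+(0,0;y,1).
\]
The path exchange used for \eqref{eq:cross} shows that $D$ is nonincreasing on $y\geq0$.

We claim that $\Prob[D(y_0)>0]\geq1/2$. The event occurs whenever the unique geodesic to $(y_0,1)$ enters $X<0$. By shear invariance, this geodesic has the law of $y_0s+g(s)$, where $g$ is the geodesic to $(0,1)$. Since $g$ has a symmetric law, it suffices to show that $\Prob[|g(s)|\le y_0s]\to0$ as $s\to0$.

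The point $g(s)$ maximizes $\cL(0,0;y,s)+\cL(y,s;0,1)$ over $y$. Write $y=s^{2/3}u$, subtract the value at $0$, and divide by $s^{1/3}$. By (v), this function converges in law on $|u|\le1$ to $\cL(0,0;u,1)-\cL(0,0;0,1)$ plus an independent Brownian motion. The limit is almost surely not maximal at $u=0$. As $|g(s)|\le y_0s$ would place the maximum in $|u|\le y_0s^{1/3}$, the claim follows.

Thus $\av{D(\pi(1))}\geq2\delta_0$ for some $\delta_0>0$ independent of $\tau$. Replace the first unit of time of $\pi$ by a geodesic. This gains $D(\pi(1))$ and, for $\delta=\delta_0$, costs at most $\delta_0$. By \eqref{eq:scale},
\[
 \tau^{1/3}[M(\delta_0\tau^{2/3})-M(\infty)]\geq\delta_0\qquad(\tau\geq1).
\]
This is the lower bound in \eqref{eq:large} for $\delta\geq\delta_0$. For small $\delta$, both bounds follow from monotonicity. \qed

\section{Concluding remarks}

We have proved that a slow region acts on the adjacent PNG interface as a wall, up to a logarithmic error. When the speeds are close, the interface is described by the variational problem \pref{eq:H} with the single parameter $\delta=\Delta v\,t^{2/3}/\Gamma^{1/3}$. At the boundary, this problem interpolates from GUE-TW to GSE-TW for the droplet, from GOE-TW to GUE-TW for the flat case, and from BR to GOE-TW for the stationary case. The crossover exponent, measured as $1.4\pm0.1$ and argued to be $3/2$ in Ref.~\cite{IT}, is exactly $3/2$.

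The two ends of the crossover have a simple interpretation in terms of the optimal path. At first the path ignores the boundary and spends half of its time on each side on average, so the interface there moves at the mean of the two speeds. At late times, \eqref{eq:large} corresponds in the original units to an excess height of order $(\Gamma/\Delta v)^{1/2}$, independent of $t$. This is the size of the gain from excursions within one crossover time of a pinned end. It produces a $t^{-1/3}$ correction to the rescaled mean, the power seen in Ref.~\cite{IT}, with an amplitude of order $(\Delta v)^{-1/2}$. Theorem~\ref{thm:mean} concerns the scaling limit, and does not include lattice corrections of the same order in $t$.

Several questions remain. We have no closed formula for the distribution at $0<\delta<\infty$, nor for the amplitude in \eqref{eq:large}. That equation also suggests that $\log t$ in Theorem~\ref{thm:log} can be replaced by a constant, which we have not proved. Finally, our proofs concern the PNG model, but we expect \eqref{eq:H} to be universal. Since $\Delta v$ and $\Gamma$ can be measured far from the boundary, \eqref{eq:small} offers an experimental test with no adjustable parameter.

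\end{document}
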